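\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\pE}{\widetilde{\mathbb{E}}}
\DeclareMathOperator{\SA}{SA}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iprod}[1]{\langle #1\rangle}

\title{A Short Proof that Subexponential LPs Approximate Max-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hopkins, Schramm and Trevisan proved that the degree-$n^\alpha$ Sherali-Adams linear program approximates Max-Cut within a factor $\frac12+\eps$, where $\eps=\exp(-O(1/\alpha^3))$. We give a short, self-contained proof of their theorem, with the better bound $\eps=\Omega(\alpha)$. By expanding one square along a lazy random walk, we show that an LP value close to $1$ forces an eigenvalue close to $-1$. Trevisan's threshold rounding then produces the cut. No conditioning, information theory or threshold-rank decomposition is needed.

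The same proof rounds a solution of value $1-\eta$ to a cut of value $1-O(\sqrt{\eta/\alpha})$, for fixed $\alpha,\eta>0$ and large $n$. This answers a question of Hopkins, Schramm and Trevisan.
\end{abstract}

\section{Introduction}

Max-Cut asks for a two-coloring of the vertices of a graph under which the largest possible fraction of the edge weight is bichromatic. A greedy coloring achieves $\frac12$. Semidefinite programming \cite{GW} and spectral partitioning \cite{T} both give approximation ratios better than $\frac12$ in polynomial time.

Linear programs have a harder time. Charikar, Makarychev and Makarychev \cite{CMM} showed that, for each $\eps>0$, the Sherali-Adams hierarchy \cite{SA} needs degree $n^{\Omega_\eps(1)}$ to reach ratio $\frac12+\eps$. O'Donnell and Schramm \cite{OS} discovered that a small power of $n$ is enough on graphs whose nontrivial eigenvalues are all small in absolute value. Hopkins, Schramm and Trevisan \cite{HST} then proved that degree $n^\alpha$ beats $\frac12$ on every graph, for every $\alpha>0$.

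The proof in \cite{HST}, which is the only one we know of, has three parts. It decomposes the graph into pieces with few large eigenvalues, using a theorem of Steurer \cite{Ste}. It conditions the LP solution until random pairs of vertices in a piece are nearly independent. Finally, it transfers this independence to the edges by random walks and a trace estimate. In this paper we show that a random walk argument, applied to the right walk, reduces the theorem directly to spectral partitioning.

\subsection{Our Results}

Write $\SA_k(G)\in[0,1]$ for the value of the degree-$k$ relaxation. The following is the main theorem of \cite{HST} (Theorems 1.1 and 3.8 there), with $\exp(-O(1/\alpha^3))$ improved to $\Omega(\alpha)$.

\begin{theorem}[Sherali-Adams for Max-Cut]\label{thm:main}
Let $\alpha\in(0,1]$ and $\eps_\alpha=\alpha/2^{16}$. Let $G$ be a weighted graph on $n$ vertices, with $n$ sufficiently large in terms of $\alpha$. A deterministic polynomial-time algorithm rounds any degree-$n^\alpha$ Sherali-Adams solution of value at least $1-2\eps_\alpha$ to a cut of value at least $\frac34$. Consequently, a cut of value at least $(\frac12+\eps_\alpha)\SA_{n^\alpha}(G)$ exists, and can be found in polynomial time from an optimal LP solution.\footnote{If $\eps_\alpha$ is decreased suitably, the bound on the integrality gap holds for small $n$ too, because a random balanced partition cuts each edge with probability at least $\frac12+\frac1{2n}$.}
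\end{theorem}

We obtain it by substituting parameters into a more precise statement.

\begin{theorem}[Rounding solutions of value close to $1$]\label{thm:round}
Let $8\le k\le n$ be integers, let $L=\ln n/\ln k$, and let $\eta\ge(\ln k)/\sqrt k$. A deterministic polynomial-time algorithm, given a weighted $n$-vertex graph and a degree-$(k+1)$ Sherali-Adams solution of value at least $1-\eta$, finds a cut of value at least $1-32\sqrt{L\eta}$.
\end{theorem}

The second open problem in \cite{HST} asks, in its first part, whether subexponential LPs can match the $1-\eta$ versus $1-O(\sqrt\eta)$ guarantee of \cite{GW}. Theorem~\ref{thm:round} says that they can, with a constant that depends on $\alpha$. By \cite{CMM}, some dependence on $\alpha$ is unavoidable.

\subsection{Overview of the proof}

\paragraph{A lazy walk with signs.}
Let $P$ be the walk matrix of $G$ and let $Q=\frac12(I-P)$. The top eigenvalue $\lambda$ of $Q$ is close to $1$ exactly when $P$ has an eigenvalue close to $-1$. The matrix $Q$ describes a walk that carries a sign: at each step it either stays where it is, or crosses an edge and flips the sign. Let $g(t)$ be the average correlation that the LP assigns to the two ends of a $t$-step walk, multiplied by this sign. Then $g(1)$ is exactly the LP value $c$.

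\paragraph{Two bounds on one correlation.}
For $t$ a power of two, we have
\[
c^t-\frac{2t}{k}\;\le\;g(t)\;\le\;\sqrt n\,\lambda^t .
\]
The left inequality holds because the square of a linear form in $k+1$ variables has nonnegative pseudoexpectation. The right one uses only that correlations lie in $[-1,1]$. If $c=1-\eta$, the left side stays above $\frac12k^{-1/2}$ for $t$ of order $(\ln k)/\eta$. Taking $t$-th roots gives $\lambda\ge1-O(L\eta)$.

\paragraph{Obtaining a cut.}
Thresholding a near-top eigenvector of $Q$ colors a nonempty set of vertices so that almost all edges touching the set are cut. We delete this set and repeat, using the same LP solution on what remains.

\subsection{Discussion}

The tools are borrowed. Signed walks, and the use of local positivity on many walks from a common root, are due to O'Donnell and Schramm \cite{OS}. Repeatedly doubling the length of the walk is the method of \cite[Lemma 3.1]{HST}. The sampling computation in our doubling step is also an instance of the one behind the approximate Cauchy-Schwarz inequality of Kothari and Lin \cite{KL}. The threshold rounding and the recursion are Trevisan's, and the analysis of the recursion follows one by Charikar; both appear in \cite{T}. We prove everything that we use.

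Our contribution is to apply doubling to the \emph{lazy} signed walk, with no multiplicative loss, and to conclude that Sherali-Adams certifies the spectral gap at $-1$ up to a factor $O(L)$ (Lemma~\ref{lem:vector}). Laziness sends the large positive eigenvalues of $P$ to small eigenvalues of $Q$, so their number is irrelevant. Lossless doubling permits walks of length about $(\alpha\ln n)/\eta$, whereas the argument of \cite{HST} loses a constant factor per step and stops at length $O(\alpha\ln n)$. Over the longer walks, even a small spectral gap outweighs the factor $\sqrt n$. We do not reprove the further results of \cite{HST} on low threshold rank and on Unique Games.

\subsection*{Organization}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:maxcut} contains the whole proof.

\section{Preliminaries}\label{sec:prelims}

\subsection{Graphs}

A graph has symmetric weights $w_{ij}\ge0$, not all zero, and no loops. We discard isolated vertices, which may be colored arbitrarily. The value of a cut is the fraction of the total weight that it cuts. Put $d_i=\sum_jw_{ij}$, $\pi_i=d_i/\sum_jd_j$ and $P_{ij}=w_{ij}/d_i$. We write $i\sim j$ for an ordered edge drawn with probability proportional to its weight, so each endpoint has law $\pi$. Inner products and norms are always weighted by $\pi$:
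\[
\iprod{x,y}=\sum_i\pi_ix_iy_i,\qquad \|x\|^2=\iprod{x,x}.
\]
The matrix $Q=\frac12(I-P)$ satisfies $\pi_iQ_{ij}=\pi_jQ_{ji}$, so it is self-adjoint. Expanding squares gives
\begin{equation}\label{eq:forms}
\E_{i\sim j}(x_i-x_j)^2=4\iprod{x,Qx},\qquad \E_{i\sim j}(x_i+x_j)^2=4\big(\|x\|^2-\iprod{x,Qx}\big).
\end{equation}
In particular, the eigenvalues of $Q$ lie in $[0,1]$.

\begin{definition}[Lazy signed walk]
The walk from $r$ starts at vertex $r$ with sign $+1$. At each step, with probability $\frac12$ it does nothing, and otherwise it moves according to $P$ and reverses its sign. If $(v,\sigma)$ is its state after $t$ steps, then $\E[\sigma f_v]=(Q^tf)_r$ for every vector $f$.
\end{definition}

\subsection{Local Distributions and Sherali-Adams Linear Programs}

\begin{definition}[Sherali-Adams solution]
A \emph{degree-$k$ solution} gives, for each set $S$ of at most $k$ vertices, a distribution of signs $(X_i)_{i\in S}\in\{\pm1\}^S$. These distributions must agree on intersections. For a function of at most $k$ of the $X_i$, we write $\pE$ for its expectation under the corresponding distribution. The \emph{correlations} of the solution are $M_{ij}=\pE X_iX_j$, and its \emph{value} is $\E_{i\sim j}\frac12(1-M_{ij})$. The largest possible value is $\SA_k(G)$.
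\end{definition}

Note that $M_{ii}=1$ and $|M_{ij}|\le1$, and that a solution restricts to a solution on any subgraph. We write $m_r=(M_{rj})_j$ for the vector of correlations with vertex $r$. It satisfies $0<\|m_r\|\le1$.

\section{Subexponential Linear Programs for Max-Cut}\label{sec:maxcut}

We first state the three steps of the proof.

\paragraph{Correlation along long walks}
Given a solution, define
\[
g(t)=\sum_{r,j}\pi_r(Q^t)_{rj}M_{rj}=\sum_r\pi_r\,(Q^tm_r)_r .
\]

\begin{lemma}\label{lem:walk}
A degree-$(k+1)$ solution of value $c$ satisfies $g(t)\ge c^t-2(t-1)/k$ for $t=1,2,4,8,\ldots$.
\end{lemma}

\paragraph{From correlation to a vector}
Lemma~\ref{lem:walk} implies that the power method, started from the correlations of a suitable vertex, finds a vector with nearly opposite values across edges.

\begin{lemma}\label{lem:vector}
Let $k,n,L,\eta$ be as in Theorem~\ref{thm:round}. Consider a degree-$(k+1)$ solution of value at least $1-\eta$ on a graph with at most $n$ vertices. For some vertex $r$ and some integer $0\le t\le n$, the vector $x=Q^tm_r$ is nonzero and
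\[
\E_{i\sim j}(x_i+x_j)^2\le64L\eta\,\|x\|^2 .
\]
\end{lemma}

\paragraph{From a vector to a partial cut}
For $0\le\theta<\max_ix_i^2$, the \emph{threshold vector} $y\in\{-1,0,1\}^V$ of $x$ has $y_i=\sgn(x_i)$ if $x_i^2>\theta$, and $y_i=0$ otherwise. Threshold vectors are nonzero, and $x$ has at most $n$ of them.

\begin{lemma}[Trevisan \cite{T}]\label{lem:threshold}
Let $\beta\ge0$. If $x\ne0$ and $\E_{i\sim j}(x_i+x_j)^2\le\beta^2\|x\|^2$, then some threshold vector $y$ of $x$ satisfies
\[
\E_{i\sim j}|y_i+y_j|\le\beta\E_{i\sim j}\big(|y_i|+|y_j|\big).
\]
\end{lemma}

We prove the lemmas in order and combine them in Section~\ref{sec:together}.

\subsection{Correlation along long walks}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
We have $g(1)=\frac12-\frac12\E_{i\sim j}M_{ij}=c$. Assume the bound for $t$; we prove it for $2t$.

Draw $r$ from $\pi$, and run $k$ independent $t$-step lazy signed walks from $r$, ending in states $(v_1,\sigma_1),\ldots,(v_k,\sigma_k)$. Then $\E[\sigma_aM_{rv_a}]=g(t)$ for each $a$. For $a\ne b$, the identity $\pi_r(Q^t)_{ri}=\pi_i(Q^t)_{ir}$ gives
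\[
\E[\sigma_a\sigma_bM_{v_av_b}]=\sum_{r,i,j}\pi_r(Q^t)_{ri}(Q^t)_{rj}M_{ij}=\sum_{i,j}\pi_i(Q^{2t})_{ij}M_{ij}=g(2t).
\]
For every outcome of the walks, the square below involves at most $k+1$ vertices, so its pseudoexpectation is defined and nonnegative. Averaging over the walks,
\[
0\le\E\,\pE\Big(\frac1k\sum_{a=1}^k\sigma_aX_{v_a}-c^tX_r\Big)^2=g(2t)+\frac{1-g(2t)}{k}-2c^tg(t)+c^{2t}.
\]
Since $g(2t)\ge-1$ and $0\le c\le1$, the induction hypothesis yields
\[
g(2t)\ge2c^t\Big(c^t-\frac{2(t-1)}k\Big)-c^{2t}-\frac2k\ge c^{2t}-\frac{2(2t-1)}k.\qedhere
\]
\end{proof}

\subsection{From correlation to a vector}

\begin{proof}[Proof of Lemma~\ref{lem:vector}]
If $\eta>\frac12$, take $t=0$: by \eqref{eq:forms}, every vector has $\E_{i\sim j}(x_i+x_j)^2\le4\|x\|^2$. Otherwise $(\ln k)/(4\eta)\ge1$, so there is a power of two $t$ with
\[
\frac{\ln k}{8\eta}<t\le\frac{\ln k}{4\eta}\le\frac{\sqrt k}4 .
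\]
As $1-\eta\ge e^{-2\eta}$, Lemma~\ref{lem:walk} gives $g(t)\ge e^{-2\eta t}-2t/k\ge1/(2\sqrt k)$. On the other hand, $\sqrt{\pi_r}\,|f_r|\le\|f\|$ for every vector $f$, so
\[
g(t)\le\sum_r\sqrt{\pi_r}\,\|Q^tm_r\|\le\sqrt n\,\max_r\|Q^tm_r\| .
\]
Hence some $x=Q^tm_r$ has $\|x\|\ge1/(2\sqrt{kn})\ge n^{-2}$.

The rest is the usual analysis of the power method. Put $a_s=\iprod{m_r,Q^sm_r}$, so that $a_0\le1$ and $a_{2t}=\|x\|^2>0$. Because $Q$ is positive semidefinite, all the $a_s$ are positive, and $a_s^2\le a_{s-1}a_{s+1}$ by Cauchy-Schwarz. Thus the ratios $a_{s+1}/a_s$ are nondecreasing, and
\[
\frac{\iprod{x,Qx}}{\|x\|^2}=\frac{a_{2t+1}}{a_{2t}}\ge\Big(\frac{a_{2t}}{a_0}\Big)^{1/(2t)}\ge n^{-2/t}\ge1-\frac{2\ln n}t\ge1-16L\eta .
\]
Now apply \eqref{eq:forms}.
\end{proof}

\subsection{From a vector to a partial cut}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
Integrate over $\theta\in[0,\max_ix_i^2)$. We have $\int|y_i|\,d\theta=x_i^2$. The integral $\int|y_i+y_j|\,d\theta$ equals $|x_i^2-x_j^2|$ if $x_ix_j<0$, and $x_i^2+x_j^2$ otherwise. In both cases it is at most $|x_i+x_j|\,(|x_i|+|x_j|)$. Since $\E_{i\sim j}(|x_i|+|x_j|)^2\le4\|x\|^2$, Cauchy-Schwarz gives
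\[
\int\E_{i\sim j}|y_i+y_j|\,d\theta\le\beta\|x\|\cdot2\|x\|=\beta\int\E_{i\sim j}\big(|y_i|+|y_j|\big)\,d\theta .
\]
So the required inequality holds for some $\theta$.
\end{proof}

\subsection{Proof of main theorem}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The algorithm works in rounds, as long as some edge has both endpoints uncolored. In round $s=0,1,\ldots$, let $G_s$ be the graph formed by these edges, and define $Q$ and the $m_r$ on $G_s$. List the threshold vectors of all the nonzero vectors $Q^tm_r$ with $0\le t\le n$. Choose the one, $y$, that minimizes $\E_{i\sim j}|y_i+y_j|\big/\E_{i\sim j}(|y_i|+|y_j|)$ on $G_s$, and give color $y_i$ to every vertex with $y_i\ne0$. Vertices left at the end are colored arbitrarily. There are at most $n$ rounds, and each takes polynomial time in exact rational arithmetic.

Scale the total weight of $G$ to $1$, and let $W_s$ be the weight of $G_s$. The terms $w_{ij}(1+M_{ij})/2$ are nonnegative, and their sum over the edges of $G$ is at most $\eta$. So the solution has value at least $1-\eta/W_s$ on $G_s$. Since $\eta/W_s\ge\eta$, Lemma~\ref{lem:vector} applies with $\eta/W_s$ in place of $\eta$. By Lemma~\ref{lem:threshold}, the ratio achieved by $y$ is at most $\beta_s=8\sqrt{L\eta/W_s}$.

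The edges that leave the graph in round $s$ are those touching the support of $y$, and they weigh $W_s-W_{s+1}$. Each of them either has $y_i=-y_j\neq0$ and is cut, or has $|y_i+y_j|\ge1$. Therefore those that end up uncut have weight at most
\[
\sum_{\{i,j\}\in G_s}w_{ij}|y_i+y_j|\le\beta_s\sum_{\{i,j\}\in G_s}w_{ij}\big(|y_i|+|y_j|\big)\le2\beta_s(W_s-W_{s+1}).
\]
Summing over the rounds, the total uncut weight is at most
\[
16\sqrt{L\eta}\,\sum_s\frac{W_s-W_{s+1}}{\sqrt{W_s}}\le32\sqrt{L\eta}\,\sum_s\big(\sqrt{W_s}-\sqrt{W_{s+1}}\big)=32\sqrt{L\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=\lfloor n^\alpha\rfloor-1$ and $\eta=2\eps_\alpha=\alpha/2^{15}$. For large $n$ we have $k\ge8$, $L\le2/\alpha$ and $\eta\ge(\ln k)/\sqrt k$. If the solution has value at least $1-\eta$, Theorem~\ref{thm:round} gives a cut of value at least $1-32\sqrt{2^{-14}}=\frac34$, which exceeds $\frac12+\eps_\alpha$. If instead $\SA_{n^\alpha}(G)<1-\eta$, the greedy cut has value at least
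\[
\tfrac12\ge(\tfrac12+\eps_\alpha)(1-2\eps_\alpha)\ge(\tfrac12+\eps_\alpha)\SA_{n^\alpha}(G).\qedhere
\]
\end{proof}

\end{document}
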